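\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{float}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}
\newcommand{\pc}[2]{%
  \draw (#1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1+1,#2-1);
  \draw[over] (#1+1,#2) .. controls +(0,-.5) and +(0,.5) .. (#1,#2-1);}

\title{An elementary proof of the classification of\\ topologically protected tricolorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Annala, Rajam\"aki, and M\"ott\"onen proved that reconnections and crossings of equally colored strands turn every tricolored link into a trivial link, a right-handed trefoil, or a left-handed trefoil, and that these outcomes exclude one another. We give a short diagrammatic proof. The outcomes are told apart by a sum of squares modulo $9$, which takes the place of branched coverings, equivariant bordism, and spectral sequences. That there are no other outcomes follows from a local move, which removes a crossing wherever an overpass is followed by an underpass.
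\end{abstract}

\section{Introduction}\label{sect:intro}

A line defect in an ordered medium carries a charge in the fundamental group of the order parameter space \cite{mermin}. When this group is not Abelian, the charges restrict how defects interact: two strands can reconnect only if their charges match, and can pass through each other only if their charges commute \cite{poenaru}. A knotted or linked vortex may therefore be unable to decay into unlinked loops. Annala, Zamora-Zamora, and M\"ott\"onen called such vortices \emph{topologically protected}, and found protected links for the quaternion group \cite{azm}.

The first protected knots were found by Annala, Rajam\"aki, and M\"ott\"onen \cite{arm}. Their charges are the three transpositions in the symmetric group $\Sigma_3$, so that a vortex configuration is a tricolored link in the sense of Fox \cite{fox}. They showed that the two tricolored trefoils are protected and inequivalent, and that every protected tricolored link is equivalent to one of them. Zahedigolpayegani and Annala \cite{za} have recently restated this result as the computation of a \emph{protection group}, referring to Ref.~\cite{arm} for the proof.

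That proof has two parts. Protection is established by taking the equivariant bordism class of a branched covering of $S^3$, and evaluating it with the Atiyah--Hirzebruch and Serre spectral sequences. For the classification, every crossing is first doubled, which turns the diagram into a system of loops joined by clasps. An innermost loop is then cut into loops with at most three clasps, and these are removed case by case.

Here, we shorten both parts. In Section~\ref{sect:inv}, we label the regions of a diagram by $0$, $1$, and $2$, and add up a difference of two squares over the crossings. The allowed surgeries visibly preserve this sum, and one quadratic identity shows that isotopies preserve it modulo $9$. This proves that the trefoils are protected (Theorem~\ref{thm:trefoil}). In Section~\ref{sect:class}, we prove the classification (Theorem~\ref{thm:class}) by induction on the number of crossings, with no preparation of the diagram. The point is that, as there are only three colors, a reconnection is available beside any segment that runs from an overpass to an underpass. It creates a clasp, and a clasp can be traded for a single crossing and a trefoil.

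Several ingredients are borrowed. The trade between a clasp and a crossing is used in Ref.~\cite{arm}, where it serves to double the crossings, and the rules for adding trefoils are also found there. The underlying move on three half-twists is Montesinos' covering move; see Ref.~\cite{piergallini}. The region labels form a Dehn coloring \cite{csw}. Up to sign, our sum is the sum of the two Goeritz forms \cite{goeritz} of the diagram, evaluated on the labels. It is thus a variant of the formula of Litherland and Wallace \cite{lw} for Moskovich's colored untying invariant \cite{moskovich}, which was introduced for a different equivalence relation. Rourke and Sanderson \cite{rs} distinguished the two trefoils by means of the third homology of the three-color rack, and Fenn \cite{fenn} presented this as a sum over the crossings of a diagram with colored regions. Finally, oriented colored diagrams up to cobordism are described by homotopy groups of rack and quandle spaces \cite{frs}, and Nosaka \cite{nosaka} computed the relevant group for dihedral quandles of odd prime order by algebraic topology. We rely on none of these results. Our contribution is the inductive step of Lemma~\ref{lem:reduce}, together with a form of the invariant whose properties can be checked in a few lines.

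\subsubsection*{Conventions}
Links are tame, nonempty, and unoriented. They are represented by diagrams in the plane, and isotopies by Reidemeister moves. Braids are drawn vertically and read from the top. We write $\sigma$ for the crossing whose overstrand joins the southwest to the northeast, and $\sigma_1,\sigma_2$ for the corresponding generators of the braid group on three strands. A quarter turn or a reflection in a vertical line takes $\sigma$ to $\sigma^{-1}$. The closure of $\sigma^3$ is the right-handed trefoil.

\section{A quadratic invariant of tricolored links}\label{sect:inv}

In this section, we attach an element of $\Zb_3$ to every tricolored diagram, and show that neither isotopies nor allowed surgeries change it. We begin with the setting of Ref.~\cite{arm}.

Number the transpositions in $\Sigma_3$ by the elements of $\Zb_3$, the \emph{colors}. Conjugating $a$ by $b$ then gives $2b-a$. A \emph{tricolored diagram} is a link diagram with a color on each arc, such that $a+c=2b$ at each crossing, where $b$ is the color of the overstrand and $a,c$ are the colors of the two halves of the understrand. The three colors at a crossing are thus all equal or all distinct, and we call the crossing \emph{monochromatic} or \emph{trichromatic} accordingly. Constant colorings are permitted. After a Reidemeister move in a disk, the coloring outside the disk extends uniquely to the new diagram, and a \emph{tricolored link} is a tricolored diagram up to these moves.

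\begin{defn}[cf.\ \cite{azm,arm}]\label{def:surgery}
Suppose that a disk meets a tricolored diagram in two strands of the same color, which form one of four pictures: $\sigma$, $\sigma^{-1}$, two vertical arcs, or two horizontal arcs. An \emph{allowed surgery} replaces this picture by another of the four, in the same color. The exchange of the last two pictures is a \emph{saddle}. Diagrams $D$ and $D'$ are \emph{topologically equivalent}, written $D\sim D'$, if they are related by Reidemeister moves and allowed surgeries.
\end{defn}

A saddle next to a monochromatic crossing turns the crossing into a kink, so saddles and Reidemeister moves already generate this relation. We write $D\uplus D'$ for two diagrams placed side by side. A part of a diagram that is enclosed by a circle disjoint from the diagram can be carried over the other strands without changing any color, so it does not matter in which region of $D$ we put $D'$.

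\begin{cons}[Labels of regions]\label{cons:labels}
Label each region of a tricolored diagram by one of the \emph{integers} $0,1,2$, as follows. The unbounded region has label $0$, and stepping across a strand of color $a$ changes the label $x$ to $a-x$ modulo $3$. A small circuit around a crossing meets colors $b,a,b,c$, and acts by
\[
x\mapsto b-x\mapsto a-b+x\mapsto 2b-a-x\mapsto a+c-2b+x\equiv x \pmod 3.
\]
As the plane is simply connected, the labels are well defined.
\end{cons}

Rotate a given crossing so that it looks like $\sigma$, and let $N,S,W,E$ be the labels to its north, south, west, and east (Fig.~\ref{fig:labels}(a)). Both $N+E$ and $S+W$ are congruent to the color of the overstrand, and hence
\begin{equation}\label{eq:delta}
\delta:=(N-S)-(W-E)\equiv 0 \pmod 3 .
\end{equation}

\begin{defn}\label{def:j}
The \emph{weight} of the crossing is the integer
\begin{equation}\label{eq:weight}
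w:=(N-S)^2-(W-E)^2 .
\end{equation}
It is unchanged by a half turn, hence well defined, and it is divisible by $3$ by \eqref{eq:delta}. The \emph{$j$-invariant} of a tricolored diagram $D$ is
\begin{equation}\label{eq:j}
j(D):=\Big(\frac13\sum_{\text{crossings}} w\Big) \bmod 3\ \in\ \Zb_3 .
\end{equation}
\end{defn}

A crossing that is viewed as $\sigma^{-1}$ has weight $(W-E)^2-(N-S)^2$. In particular, reflecting a diagram in a line negates every weight.

\begin{lem}\label{lem:invariance}
If $D\sim D'$, then $j(D)=j(D')$.
\end{lem}
\begin{proof}
Each move takes place in a disk. The labels outside the disk do not change, since they can be computed along paths that avoid it. So we need only show that the total weight inside the disk is preserved modulo $9$.

Allowed surgeries and the first Reidemeister move involve only monochromatic crossings. These have $N=S$ and $W=E$, and so have weight $0$.

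In the second Reidemeister move, the regions above and below $\sigma^{\pm1}\sigma^{\mp1}$ have the same label $N$, because the move joins them. If $M$ is the label of the bigon, the two weights are $\pm\big((N-M)^2-(W-E)^2\big)$, and they cancel.

Up to rotation and reflection, the third Reidemeister move replaces $\sigma_1\sigma_2\sigma_1$ by $\sigma_2\sigma_1\sigma_2$. Call the labels $l$ on the left, $r$ on the right, $p,q$ at the top, $s,t$ at the bottom, and $m$ or $m'$ in the triangle (Fig.~\ref{fig:labels}(b)). From top to bottom, the crossings have the following quadruples $(N,S,W,E)$:
\begin{align*}
\sigma_1\sigma_2\sigma_1&:\quad (p,m,l,q),\quad (q,t,m,r),\quad (m,s,l,t);\\
\sigma_2\sigma_1\sigma_2&:\quad (q,m',p,r),\quad (p,s,l,m'),\quad (m',t,s,r).
\end{align*}
The total weight of the first row minus that of the second is
\begin{align*}
&\big[(m-p)^2+(m-s)^2-(m-r)^2+(r-p)^2+(r-s)^2-(p-s)^2\big]\\
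&\quad-\big[(m'-q)^2+(m'-t)^2-(m'-l)^2+(l-q)^2+(l-t)^2-(q-t)^2\big]\\
&=(m+r-p-s)^2-(m'+l-q-t)^2 .
\end{align*}
Let $\delta_1,\delta_2,\delta_3$ and $\delta'_1,\delta'_2,\delta'_3$ be the numbers \eqref{eq:delta} of the two rows. Then
\[
m+r-p-s=-\delta_1+\delta_2+\delta_3,\qquad m'+l-q-t=-\delta'_1-\delta'_2+\delta'_3 .
\]
Both numbers are divisible by $3$, so both squares are divisible by $9$.
\end{proof}

We collect what is needed in the next section.

\begin{thm}\label{thm:j}
The $j$-invariant has the following properties:
\begin{enumerate}
\item it depends only on the topological equivalence class of a diagram;
\item it vanishes on diagrams without crossings, and changes sign under reflection;
\item $j(D\uplus D')=j(D)+j(D')$.
\end{enumerate}
\end{thm}
\begin{proof}
The first property is Lemma~\ref{lem:invariance}. The others are immediate from Definition~\ref{def:j} and the observation following it.
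\end{proof}

\section{Classification of tricolored links up to allowed surgeries}\label{sect:class}

We now evaluate the $j$-invariant on trefoils, and then reduce an arbitrary tricolored link to at most one trefoil.

\begin{defn}[cf.\ \cite{azm,arm}]
A \emph{loop} $O_a$ is a circle of color $a$ without crossings. A tricolored link is \emph{topologically trivial} if it is equivalent to some $O_{a_1}\uplus\dots\uplus O_{a_n}$, and \emph{topologically protected} otherwise. A \emph{tricolored trefoil} is a trefoil knot with a nonconstant coloring.
\end{defn}

\begin{thm}\label{thm:trefoil}
A right-handed tricolored trefoil has $j=1$, and a left-handed one has $j=-1$. Hence both are topologically protected, and they are not topologically equivalent.
\end{thm}
\begin{proof}
Close up $\sigma^3$ by joining its left ends on the left and its right ends on the right. The three crossings share their labels $W$ and $E$, and $W\neq E$ because the coloring is not constant. By \eqref{eq:delta}, the labels down the middle are $0,1,2,0$ or $0,2,1,0$. Therefore
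\[
j\equiv\tfrac13\big(1+1+4-3(W-E)^2\big)=2-(W-E)^2\equiv 1 \pmod 3 .
\]
The other claims follow from Theorem~\ref{thm:j}.
\end{proof}

The next lemma lets us write $T_+$ and $T_-$ for the right-handed and the left-handed tricolored trefoil without specifying the coloring.

\begin{lem}\label{lem:loops}
If the color $a$ occurs in $D$, then $D\uplus O_a\sim D$. Any two tricolored trefoils of the same handedness are topologically equivalent.
\end{lem}
\begin{proof}
For the first claim, put the loop next to an arc of color $a$ and perform a saddle. For the second, note that the standard trefoil diagram has three arcs, so its nonconstant colorings differ by permutations of the colors. Split off $O_a$, slide the trefoil under the loop into its interior, and absorb the loop again. This replaces each color $x$ by $2a-x$, and these transpositions generate all permutations.
\end{proof}

\begin{lem}\label{lem:twist}
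Suppose that $D$ contains a twist $\sigma^{k\pm3}$, where $k\in\Zb$, whose two top ends have different colors. Replacing it by $\sigma^k$ gives a tricolored diagram $D'$, and $D\sim D'\uplus T_\pm$.
\end{lem}
\begin{proof}
Use second Reidemeister moves to write the twist as $\sigma^{\pm3}\sigma^k$. Along $\sigma^3$, the pairs of colors are $(a,b),(b,c),(c,a),(a,b)$, where $c$ is the third color; along $\sigma^{-3}$, they occur in the reverse order. So both left ends of $\sigma^{\pm3}$ have color $a$, and both right ends have color $b$. A saddle on each side leaves two vertical strands with the closure of $\sigma^{\pm3}$ between them (Fig.~\ref{fig:twist}(a)).
\end{proof}

A \emph{clasp} is a copy of $\sigma^{\pm2}$ with trichromatic crossings. Equivalently, it is a bigon with trichromatic corners, each side of which passes over at one corner and under at the other. By Lemma~\ref{lem:twist} with $k=\mp1$, \emph{a clasp can be replaced by a single crossing at the cost of splitting off a trefoil}. This yields the main step.

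\begin{lem}\label{lem:reduce}
Every tricolored diagram is topologically equivalent to a side-by-side union of loops and tricolored trefoils.
\end{lem}
\begin{proof}
We use induction on the number of crossings. A monochromatic crossing can be removed by an allowed surgery, so assume that all crossings are trichromatic.

Suppose that no component has both an overpass and an underpass. Then the components without underpasses are disjoint simple closed curves in the plane, and so are the remaining components. The first family lies above the second, and sliding it away leaves a union of loops.

Otherwise, some segment $e$ of the diagram runs from an overpass at a crossing $P$ to an underpass at a crossing $Q$, meeting no crossing in between (Fig.~\ref{fig:reduce}). Here $P\neq Q$, since $P$ is trichromatic. Let $a$ be the color of $e$. The overstrand at $Q$ has one color $b\neq a$ on both sides of $e$. The two halves of the understrand at $P$ carry the two colors other than $a$, so one of them has color $b$. On that side of $e$, the strands leaving $P$ and $Q$ both have color $b$, and we perform a saddle between them alongside $e$. This creates a bigon with side $e$, which is a clasp because $e$ passes over at $P$ and under at $Q$. Splitting off a trefoil leaves a diagram with one crossing fewer, to which the induction hypothesis applies.
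\end{proof}

It remains to add trefoils. The invariant spares us from keeping track of handedness.

\begin{lem}\label{lem:add}
We have $T_-\uplus T_+\sim O_0\uplus O_1$, \ $T_-\uplus T_-\sim T_+$, and $T_+\uplus T_+\sim T_-$.
\end{lem}
\begin{proof}
The diagram $O_0\uplus O_1$ is the closure of $\sigma^0$, so the first rule is Lemma~\ref{lem:twist} with $k=-3$.

Since $(\sigma_1\sigma_2)^2=\sigma_1^2\sigma_2\sigma_1$ is conjugate to $\sigma_1^3\sigma_2$, its closure is a right-handed trefoil (Fig.~\ref{fig:twist}(b)). Color its successive levels by
\[
(0,1,0),\quad(1,2,0),\quad(1,0,1),\quad(0,2,1),\quad(0,1,0).
\]
The two $\sigma_1$-crossings form a clasp around the innermost region of the closure. Replacing this clasp by one crossing gives $T_+\sim D'\uplus T$, where $T$ is a tricolored trefoil. Each $\sigma_1$-crossing was joined to each $\sigma_2$-crossing by one segment, and the $\sigma_2$-crossings are joined to each other by two. So $D'$ has three crossings, any two of which are joined by two segments; that is, its underlying curve is the usual trefoil projection. Such a diagram is a trefoil if it is alternating, and an unknot otherwise. The coloring of $D'$ is not constant, so $D'$ is a tricolored trefoil.

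Now $j(D')+j(T)=1$ in $\Zb_3$, and both terms are $\pm1$. Hence both are $-1$, and both trefoils are left-handed by Theorem~\ref{thm:trefoil}. This is the second rule, and the third is its reflection.
\end{proof}

\begin{thm}[cf.\ \cite{arm}]\label{thm:class}
For every tricolored link $D$, exactly one of the following holds: $D$ is topologically trivial, $D\sim T_+$, or $D\sim T_-$. These cases occur when $j(D)$ equals $0$, $1$, and $-1$, respectively.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume that $D$ is a union of loops and trefoils. While there are at least two trefoils, Lemma~\ref{lem:add} decreases their number. If none remains, then $D$ is topologically trivial. If one remains, then it contains all three colors, and absorbs the loops by Lemma~\ref{lem:loops}. By Theorems~\ref{thm:j} and~\ref{thm:trefoil}, the three cases have the stated values of $j$, and so exclude one another.
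\end{proof}

\begin{rem}
In Ref.~\cite{arm}, colorings that differ by conjugation in $\Sigma_3$, that is, by a permutation of the colors, are identified. This does not affect Theorems~\ref{thm:trefoil} and~\ref{thm:class}. Permuting the colors throughout a sequence of moves shows that a diagram and its recoloring fall into the same case of Theorem~\ref{thm:class}, and hence have the same $j$-invariant.
\end{rem}

\section{Discussion}\label{sect:discussion}

The invariant of Section~\ref{sect:inv} and the reduction of Section~\ref{sect:class} are both effective. The fate of a tricolored link can be read off from any diagram by \eqref{eq:j}, and Lemma~\ref{lem:reduce} breaks a diagram with $n$ crossings into loops and trefoils using at most $3n$ saddles.

The bordism invariant $i$ of Ref.~\cite{arm} is shown there to be conserved in allowed surgeries, and to take the values $0$, $1$, and $-1$ on trivial links, $T_+$, and $T_-$. Combined with Theorem~\ref{thm:class}, this gives $i=j$, so \eqref{eq:j} is also a formula for that bordism class. The bordism construction itself applies to colorings by any finite group. The classification does not need that generality, and we have not tried to reproduce it.

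Ref.~\cite{arm} also asks for a classification of Fox $n$-colorings. For odd $n$, Section~\ref{sect:inv} carries over with labels $0,\dots,n-1$ and the total weight taken modulo $n^2$, and gives an invariant in $\Zb_n$. Lemma~\ref{lem:reduce}, however, depends on there being only three colors, since otherwise the color of the overstrand at $Q$ need not occur at $P$. Our argument therefore makes no claim about the classification for $n>3$.

\clearpage

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,scale=.9]
\node at (-1.4,3.3) {(a)};
\draw (-1,2.5) -- (1,.5);
\draw[over] (-1,.5) -- (1,2.5);
\node at (0,2.3) {$N$}; \node at (0,.7) {$S$};
\node at (-.85,1.5) {$W$}; \node at (.85,1.5) {$E$};
\begin{scope}[xshift=4cm]
\node at (-1,3.3) {(b)};
\pc{0}{3} \pc{1}{2} \pc{0}{1}
\draw (2,3)--(2,2) (0,2)--(0,1) (2,1)--(2,0);
\node at (.5,3) {$p$}; \node at (1.5,3) {$q$};
\node at (.5,0) {$s$}; \node at (1.5,0) {$t$};
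\node at (-.4,1.5) {$l$}; \node at (2.3,1.5) {$r$};
\node at (.6,1.5) {$m$};
\node at (3.25,1.5) {$\longleftrightarrow$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\pc{1}{3} \pc{0}{2} \pc{1}{1}
\draw (0,3)--(0,2) (2,2)--(2,1) (0,1)--(0,0);
\node at (.5,3) {$p$}; \node at (1.5,3) {$q$};
\node at (.5,0) {$s$}; \node at (1.5,0) {$t$};
\node at (-.3,1.5) {$l$}; \node at (2.4,1.5) {$r$};
\node at (1.45,1.5) {$m'$};
\end{scope}
\end{tikzpicture}
\caption{Labels of regions (Construction~\ref{cons:labels}).
(a) The crossing $\sigma$, of weight $(N-S)^2-(W-E)^2$.
(b) The braids $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$, labeled as in the proof of Lemma~\ref{lem:invariance}.}
\label{fig:labels}
\end{figure}

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,scale=.75]
\node at (-1.2,4.1) {(a)};
\pc{0}{3} \pc{0}{2} \pc{0}{1}
\draw (0,3)--(0,3.5) (1,3)--(1,3.5) (0,0)--(0,-.5) (1,0)--(1,-.5);
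\draw[thin,dashed] (0,3.2) -- (-.6,3.2) -- (-.6,-.2) -- (0,-.2);
\draw[thin,dashed] (1,3.2) -- (1.6,3.2) -- (1.6,-.2) -- (1,-.2);
\node at (0,3.85) {$a$}; \node at (1,3.85) {$b$};
\node at (0,-.85) {$a$}; \node at (1,-.85) {$b$};
\node at (2.7,1.5) {$\sim$};
\begin{scope}[xshift=5cm]
\pc{0}{3} \pc{0}{2} \pc{0}{1}
\draw (0,3) arc (0:180:.3) -- (-.6,0) arc (180:360:.3);
\draw (1,3) arc (180:0:.3) -- (1.6,0) arc (0:-180:.3);
\draw (-1.2,3.5)--(-1.2,-.5) (2.2,3.5)--(2.2,-.5);
\node at (-1.2,3.85) {$a$}; \node at (2.2,3.85) {$b$};
\end{scope}
\begin{scope}[xshift=12cm,yshift=-.5cm]
\node at (-2.5,4.6) {(b)};
\pc{0}{4} \pc{1}{3} \pc{0}{2} \pc{1}{1}
\draw (2,4)--(2,3) (0,3)--(0,2) (2,2)--(2,1) (0,1)--(0,0);
\draw (0,4) arc (0:180:.3) -- (-.6,0) arc (180:360:.3);
\draw (1,4) arc (0:180:1.05 and .6) -- (-1.1,0) arc (180:360:1.05 and .6);
\draw (2,4) arc (0:180:1.8 and .9) -- (-1.6,0) arc (180:360:1.8 and .9);
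\node at (.25,4.1) {\scriptsize $0$};
\node at (1.22,4.05) {\scriptsize $1$};
\node at (2.22,4.05) {\scriptsize $0$};
\node at (-.3,2.5) {$*$};
\end{scope}
\end{tikzpicture}
\caption{Splitting off trefoils.
(a) Saddles along the two dashed arcs detach the closure of $\sigma^3$ (Lemma~\ref{lem:twist}).
(b) The right-handed trefoil as the closure of $(\sigma_1\sigma_2)^2$. The region marked $*$ is the bigon of the clasp used in Lemma~\ref{lem:add}.}
\label{fig:twist}
\end{figure}

\begin{figure}[H]
\centering
\begin{tikzpicture}[thick,scale=.9]
\draw (-1,1.5)--(1.3,1.5);
\draw[over] (0,2.2)--(0,-.7);
\draw[over] (-1,0)--(1.3,0);
\draw[thin,dashed] (.7,1.5)--(.7,0);
\node at (0,2.45) {$a$}; \node at (0,-.95) {$c$};
\node at (-1.2,1.5) {$c$}; \node at (1.5,1.5) {$b$};
\node at (-1.2,0) {$b$}; \node at (1.5,0) {$b$};
\node at (-.22,.75) {$e$};
\node at (-.32,1.8) {$P$}; \node at (-.32,-.33) {$Q$};
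\node at (2.35,.75) {$\sim$};
\begin{scope}[xshift=4.4cm]
\draw (-1,1.5)--(.2,1.5) arc (90:-90:.45 and .75);
\draw[over] (0,2.2)--(0,-.7);
\draw[over] (-1,0)--(.2,0);
\draw (1.4,1.5) arc (90:270:.45 and .75);
\node at (0,2.45) {$a$}; \node at (0,-.95) {$c$};
\node at (-1.2,1.5) {$c$}; \node at (1.6,1.5) {$b$};
\node at (-1.2,0) {$b$}; \node at (1.6,0) {$b$};
\node at (2.35,.75) {$\sim$};
\end{scope}
\begin{scope}[xshift=8.8cm]
\draw (0,2.2) -- (0,1.6) -- (-1,0);
\draw[over] (-1,1.5) -- (0,-.1) -- (0,-.7);
\draw (1.2,1.5) arc (90:270:.45 and .75);
\node at (0,2.45) {$a$}; \node at (0,-.95) {$c$};
\node at (-1.2,1.5) {$c$}; \node at (1.4,1.5) {$b$};
\node at (-1.2,0) {$b$}; \node at (1.4,0) {$b$};
\node at (2.6,.75) {$\uplus$ trefoil};
\end{scope}
\end{tikzpicture}
\caption{Removing a crossing (proof of Lemma~\ref{lem:reduce}). The colors $a,b,c$ are distinct. A saddle along the dashed arc creates a clasp, which Lemma~\ref{lem:twist} replaces by one crossing. If the color $b$ lies on the other side of $e$ at $P$, the picture is reflected.}
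\label{fig:reduce}
\end{figure}

\clearpage

\end{document}
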